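\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\XX}{\mathscr X}
\newcommand{\QQ}{\mathscr Q}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\sfd}{\mathsf d}
\newcommand{\sF}{\mathsf F}
\newcommand{\sfL}{\mathsf L}
\newcommand{\frf}{\mathfrak f}
\newcommand{\rmJ}{\mathrm J}
\newcommand{\rmC}{\mathrm C}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Leb}{\mathscr L^1}
\newcommand{\Jmp}{\mathrm{Jmp}}
\newcommand{\Len}{\mathrm{Length}}

\begin{document}

\title[Convergence of metric gradient flows to BV solutions]
{A short proof of the convergence of metric gradient flows to BV solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

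\begin{abstract}
Mielke, Rossi and Savar\'e proved that gradient flows in metric spaces
converge to BV solutions when their dissipation potentials tend to a
function with linear growth, while energies and distances also vary.
We give a short, self-contained proof of this theorem in its full
generality.

Each flow is parametrized by its own dissipation, and a single
Lipschitz limit curve is extracted. The energy-dissipation inequality
follows from the Lebesgue decomposition of one monotone function, and
the opposite inequality is the upper gradient property along the same
curve. The proof uses no weak convergence, no blow-up at the jumps, no
measurable selection theorem and no chain rule for general BV curves.
\end{abstract}
\maketitle

\section{Introduction}

This paper gives a short proof of the main result of Mielke, Rossi and
Savar\'e \cite[Theorem~4.2]{MRS12}, which identifies the limit of a
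sequence of metric gradient flows whose dissipation potentials converge
to a function with linear growth. The theorem is restated below as
Theorem~\ref{thm:main}. No result of \cite{MRS12} is used in its proof.

\subsection*{A model case: from viscous flows to BV solutions}
Take a smooth energy $\cE$ on $[0,T]\times\R^n$ and convex superlinear
potentials $\psi_h$. The corresponding gradient flows $u_h$ are
characterized by
\begin{equation}\label{eq:model}
\begin{aligned}
 \cE(t,u_h(t))&+\int_0^t\Big(\psi_h(|\dot u_h|)
   +\psi_h^*\big(|\mathrm D_u\cE(r,u_h)|\big)\Big)\dd r\\
 &\le \cE(0,u_h(0))+\int_0^t\partial_t\cE(r,u_h)\dd r .
\end{aligned}
\end{equation}
Suppose that $\psi_h\to\psi$, where $\psi$ has a finite slope $\sfL>0$
at infinity. The choice $\psi(v)=v$ gives a rate-independent limit, and
$\psi(v)=\sqrt{1+v^2}-1$ is a non-homogeneous example. Then
\eqref{eq:model} controls only the variation of $u_h$, and the limit $u$
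may jump.

The theorem says that $|\mathrm D_u\cE|\le\sfL$ wherever $u$ is
continuous, and that the dissipation integral splits into three terms in
the limit. The first is the analogous integral for the absolutely
continuous part of $u$. The second is $\sfL$ times the mass of the
Cantor part. The third charges each jump with the least length of a
connecting path for the conformal factor $|\mathrm D_u\cE|\vee\sfL$.

\subsection*{The dissipation as a parameter}
Let $\ell_h(t)$ be $t$ plus the dissipation accumulated up to time $t$.
In the parameter $s=\ell_h(t)$ the graphs of the $u_h$ are uniformly
Lipschitz. Along a subsequence they converge to a curve
$q=(\tau,\theta)$, the functions $\ell_h$ converge to an increasing
function $\ell$, and $u=\theta\circ\ell$. The proof rests on three
observations.
\begin{enumerate}[(1)]
\item There is no need to pass to the limit in a reparametrized
 integral. The limit dissipation is recorded by $\ell$, and the three
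 terms above correspond to the three parts of its Lebesgue
 decomposition. One inequality between increments bounds both the
 absolutely continuous part and the Cantor part.
\item A jump of $\ell$ is an interval on which $\theta$ performs a
 transition. In this parameter Fenchel's inequality is a local Lipschitz
 bound: during a transition, the speed times the conformal factor is at
 most $1$. So the jumps of $\ell$ bound the jump costs of $u$.
\item The chain rule along $q$ gives the opposite inequality. Since
 equality then holds, no transition of $\theta$ can be replaced by a
 shorter one.
\end{enumerate}

\subsection*{Relation to earlier work}
\begin{enumerate}[(i)]
\item The proof in \cite{MRS12} takes weak$^*$ limits of the dissipation
 measures and blows up the flows at each jump. There it needs a second
 compactness argument, weak$^*$ convergence of the speeds, and a
 semicontinuity lemma for products. It also uses a measurable selection
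 theorem and a chain rule for BV curves, proved by inserting almost
 optimal paths in all the jumps. We dispense with these steps. We keep
 from that paper the use of Fenchel's inequality with a slope
 $\lambda\uparrow\sfL$, and the idea of applying the upper gradient
 property to a completed graph. Its measure-theoretic scheme was later
 adapted in \cite{MRS16,KRZ}; we know of no other proof of the theorem
 in this generality.
\item Reparametrization of viscous solutions goes back to Efendiev and
 Mielke \cite{EM}. The passage from parametrized to BV solutions is
 studied in \cite{MRS09,MRS10,MRS16}. The energy-dissipation arclength
 is used in \cite{MRS10,MRS16,MR}, and near each jump in \cite{MRS12}.
 The parametrized approach passes to the limit in the rescaled energy
 identity. Here that would be awkward, because the energy and the power
 are assumed semicontinuous only at fixed times. Observations (1) and
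 (2) let us keep these terms in the original time variable. See
 \cite{BR} for related variational limits in finite dimension.
\item Our compactness step is the Lipschitz case of the Ascoli--Arzel\`a
 argument in \cite[Proposition~3.3.1]{AGS}. Treating the power along
 subsequences that depend on $t$ is a device from \cite{DFT}, and
 explicit measurable choices of such subsequences are familiar in
 probability \cite{KS}.
\end{enumerate}

\subsection*{Plan of the paper}
Section~\ref{sec:setting} recalls the definitions of \cite{MRS12} and
proves a lemma on time changes. Section~\ref{sec:main} constructs the
limit curve (Theorem~\ref{thm:curve}) and proves the convergence result
(Theorem~\ref{thm:main}).

\section{The metric framework and a lemma on time changes}
\label{sec:setting}

We fix $T>0$, write $[x]_\pm$ for positive and negative parts, and set
$0\cdot\infty=0$. Besides Helly's selection theorem and basic facts on
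monotone functions, we use the following form of Fatou's lemma. If the
functions $[g_h]_-$ are equi-integrable on a bounded interval and $g$ is
integrable, then
\begin{equation}\label{eq:fatou}
 g\le\liminf_h g_h\ \text{ a.e.}\quad\Longrightarrow\quad
 \int g\le\liminf_h\int g_h .
\end{equation}
(Apply the usual lemma to $g_h\vee(-k)$ and let $k\to\infty$.)

\subsection{Curves of bounded variation}
A real function $B$ of bounded variation on $[0,T]$ has the Lebesgue
decomposition
\begin{equation}\label{eq:lebesgue}
 B(t)-B(0)=\int_0^t\dot B\dd r+\rmC B([0,t])+\rmJ B(t),
\end{equation}
where $\rmC B$ is a singular measure without atoms and
\[
 \rmJ B(t):=\sum_{0\le r<t}\big(B(r_+)-B(r)\big)
 +\sum_{0<r\le t}\big(B(r)-B(r_-)\big).
\]
The three parts depend linearly on $B$, and they are nonnegative when
$B$ is nondecreasing. One-sided limits at the endpoints are understood
as $B(0_-)=B(0)$ and $B(T_+)=B(T)$, and likewise for curves.

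Let $(\XX,\sfd)$ be a complete extended metric space, so that $\sfd$ may
take the value $+\infty$. An absolutely continuous (a.c.) curve $\theta$
has a metric derivative
$|\dot\theta|(s)=\lim_{s'\to s}\sfd(\theta(s),\theta(s'))/|s-s'|$ at
a.e.\ $s$, and the integral of $|\dot\theta|$ bounds the increments of
$\theta$ \cite[Theorem~1.1.2]{AGS}. A curve $u:[0,T]\to\XX$ is BV if its
pointwise variation $V_u(t)$ on $[0,t]$ is finite for $t=T$. In this case
we put
\[
 |\dot u|:=\dot V_u,\qquad |\rmC u|:=\rmC V_u,\qquad
 |u'|:=|\dot u|\,\Leb+|\rmC u| .
\]
The jump set $\rmJ_u$ is the countable set of times at which $u(t_-)$,
$u(t)$, $u(t_+)$ are not all equal.

On $\QQ:=[0,T]\times\XX$ we use the distance $|t-t'|+\sfd(x,x')$. A
curve $q=(\tau,\theta)$ in $\QQ$ is \emph{time-ordered} if $\tau$ is
nondecreasing.

\subsection{Evolution systems and BV solutions}
An \emph{evolution system} $(\XX,\sfd,\cE,\cF,\cP)$ consists of a
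complete extended metric space, an energy $\cE:\QQ\to\R\cup\{+\infty\}$,
a slope $\cF:\QQ\to[0,\infty]$, and a power
$\cP:\QQ\times[0,\infty]\to[-\infty,\infty]$. The maps $\cE$, $\cF$ and
$\cP(\cdot,f)$, $f<\infty$, are Lebesgue measurable along time-ordered
a.c.\ curves. Each $\cP(q,\cdot)$ is nondecreasing and upper
semicontinuous, so $\cP$ remains measurable along such curves when $f$
is replaced by a finite measurable function.

The system is an \emph{upper gradient system} if
\begin{equation}\label{eq:ug}
 \cE(q(\alpha))+\int_\alpha^\beta\cP(q,\hat\sF)\,\dot\tau\dd s
 \le\cE(q(\beta))+\int_\alpha^\beta\hat\sF\,|\dot\theta|\dd s
\end{equation}
for every time-ordered a.c.\ curve $q=(\tau,\theta):[\alpha,\beta]\to\QQ$
with $\cE(q(\alpha))<\infty$ and every measurable
$\hat\sF\ge\cF\circ q$ such that $[\cP(q,\hat\sF)]_-\dot\tau$ is
integrable.

A \emph{dissipation function} is a convex $\psi:[0,\infty)\to[0,\infty)$
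with $\psi(0)=0$ and $\sfL:=\lim_{v\to\infty}\psi(v)/v>0$. Its conjugate
$\psi^*(f):=\sup_{v\ge0}(fv-\psi(v))$ is nonnegative, nondecreasing, and
finite on $[0,\sfL)$. From now on $\psi$ has \emph{linear growth}, that
is, $\sfL<\infty$. Then $\psi$ is continuous, and convex duality gives
\begin{equation}\label{eq:dual}
 \psi(v)=\sup\big\{\lambda v-\psi^*(\lambda):
 \lambda\in[0,\sfL)\cap\mathbb Q\big\}\le\sfL v .
\end{equation}

Put $\frf:=\cF\vee\sfL$. At a fixed time $t$, the length of an a.c.\
curve $\gamma$ in $\XX$ and the cost of a transition are
\[
 \Len_t[\gamma]:=\int\frf(t,\gamma)\,|\dot\gamma|\dd s,\qquad
 \Delta_t(x,y):=\inf\big\{\Len_t[\gamma]:\gamma\text{ joins $x$ to $y$}\big\}.
\]
The jump functional of a BV curve, which is additive over adjacent
intervals, is
\[
 \Jmp(u;[t_1,t_2]):=\sum_{t_1\le t<t_2}\Delta_t(u(t),u(t_+))
 +\sum_{t_1<t\le t_2}\Delta_t(u(t_-),u(t)).
\]

\begin{definition}[Energy-dissipation inequality and BV solutions]
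\label{def:BV}
Let $u$ be a BV curve with $\cE(0,u(0))<\infty$. Let
$\sF:[0,T]\to[0,\infty]$ be a Borel map such that
$[\cP(\cdot,u,\sF)]_+$ is integrable and
\[
 \sF(t)\ge\cF(t,u(t))\ \text{ for every }t,\qquad
 \sF\le\sfL\quad(\Leb+|\rmC u|)\text{-a.e.}
\]
The pair $(u,\sF)$ satisfies the \emph{BV energy-dissipation inequality}
if
\begin{equation}\label{eq:ED}\tag{ED}
\begin{aligned}
 \cE(t_2,u(t_2))&+\int_{t_1}^{t_2}\big(\psi(|\dot u|)+\psi^*(\sF)\big)\dd r
 +\sfL|\rmC u|([t_1,t_2])+\Jmp(u;[t_1,t_2])\\
 &\le\cE(t_1,u(t_1))+\int_{t_1}^{t_2}\cP(r,u(r),\sF(r))\dd r
\end{aligned}
\end{equation}
for $t_1=0$ and every $t_2\in[0,T]$. In an upper gradient system, $u$ is
a \emph{BV solution} if, for some such $\sF$, \eqref{eq:ED} is an
equality for all $0\le t_1\le t_2\le T$.
\end{definition}

\subsection{Time changes of Lipschitz curves}
Let $q=(\tau,\theta):[0,S]\to\QQ$ be Lipschitz and time-ordered. Let
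$\ell:[0,T]\to[0,S]$ satisfy $\tau(\ell(t))=t$, $\ell(0)=0$ and
$\ell(T)=S$, and put $u:=\theta\circ\ell$. Then $\ell$ is increasing, $u$
is BV, and by monotonicity and continuity
\begin{equation}\label{eq:fibres}
 \tau^{-1}(t)=[\ell(t_-),\ell(t_+)],\qquad q(\ell(t_\pm))=(t,u(t_\pm)).
\end{equation}
We call \emph{transition intervals} those of the intervals
$[\ell(t_-),\ell(t)]$ and $[\ell(t),\ell(t_+)]$ that have positive
length. There are countably many, and we denote their union by $\Pi$. By
\eqref{eq:fibres}, $\dot\tau=0$ a.e.\ on $\Pi$, and
\begin{gather}
 \Leb(\Pi\cap[0,\ell(t)])=\rmJ\ell(t),\label{eq:Pi}\\
 s=\ell(\tau(s)),\quad\theta(s)=u(\tau(s)),\quad\tau(s)\notin\rmJ_u
 \qquad\text{for }s\notin\Pi.\label{eq:offPi}
\end{gather}

\begin{lemma}\label{le:change}
If $\varphi\ge0$ is Lebesgue measurable on $[0,S]$, then
$\varphi\circ\ell$ is Lebesgue measurable. If moreover $\sF\ge0$ is Borel
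on $[0,T]$, then for every $t$
\begin{equation}\label{eq:change}
 \int_0^{\ell(t)}\varphi\,\dot\tau\dd s=\int_0^t\varphi\circ\ell\dd r,
 \qquad
 \int_{[0,\ell(t)]\setminus\Pi}\sF(\tau)\,|\dot\theta|\dd s
 \le\int_{[0,t]}\sF\dd|u'| .
\end{equation}
\end{lemma}

\begin{proof}
For $M\subset[0,S]$ the sets $\ell^{-1}(M)$ and $\tau(M)$ differ by a
countable set, and the Lipschitz map $\tau$ sends measurable sets to
measurable sets. So $\varphi\circ\ell$ is measurable. Since
$\varphi\dot\tau=(\varphi\circ\ell\circ\tau)\dot\tau$ a.e., the identity
is the usual change of variables.

The function $\rho:=V_u\circ\tau$ is nondecreasing, and
$\sfd(\theta(s),\theta(s'))\le|\rho(s)-\rho(s')|$ for $s,s'\notin\Pi$ by
\eqref{eq:offPi}. A subset of $\R$ has at most countably many isolated
points, so $|\dot\theta|\le\dot\rho$ a.e.\ outside $\Pi$. The measure
$m(A):=\int_{\tau^{-1}(A)\setminus\Pi}|\dot\theta|\dd s$ therefore
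satisfies
\[
 m((t,t'])\le\int_{\ell(t)}^{\ell(t')}\dot\rho\dd s\le V_u(t')-V_u(t).
\]
It has no atoms, hence $m\le|u'|$. This is the second claim in
\eqref{eq:change}.
\end{proof}

\section{The limit curve and the convergence theorem}\label{sec:main}

Let $\sigma$ be a topology on $\XX$. Convergence of points will refer to
$\sigma$, or to the product topology on $\QQ$. We are given evolution
systems $(\XX,\sfd_h,\cE_h,\cF_h,\cP_h)$, a limit system
$(\XX,\sfd,\cE,\cF,\cP)$, points $\bar u_h\in\XX$, and dissipation
functions $\psi_h$ converging pointwise to $\psi$, which has linear
growth $\sfL$. Note that
\begin{equation}\label{eq:conj}
 \liminf_h\psi_h^*(f_h)\ge\psi^*(f)\ \text{ if }f_h\to f,\qquad
 \lim_h\psi_h^*(\lambda)=\psi^*(\lambda)\ \text{ if }0\le\lambda<\sfL .
\end{equation}
The first property follows from the definition of the conjugate. For the
second, pick $v_0$ with $\psi(v_0)>\lambda v_0$. By convexity, for large
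$h$ the suprema defining $\psi_h^*(\lambda)$ and $\psi^*(\lambda)$ can be
restricted to $[0,v_0]$. There the monotone functions $\psi_h$ converge
uniformly.

We consider $\sfd_h$-a.c.\ curves $u_h$ with $u_h(0)=\bar u_h$, and Borel
maps $\sF_h$ with $\sF_h(t)\ge\cF_h(t,u_h(t))$ on $[0,T]$. We write $v_h$
for the $\sfd_h$-metric derivative of $u_h$, and
$p_h(t):=\cP_h(t,u_h(t),\sF_h(t))$. We suppose that, for every
$t\in[0,T]$,
\begin{equation}\label{eq:EDh}\tag{ED$_h$}
 \cE_h(t,u_h(t))+\int_0^t\big(\psi_h(v_h)+\psi_h^*(\sF_h)\big)\dd r
 \le\cE_h(0,\bar u_h)+\int_0^tp_h\dd r,
\end{equation}
and that
\begin{equation}\label{eq:data}
 \sup_h\cE_h(0,\bar u_h)<\infty,\qquad
 \text{the functions $[p_h]_+$ are equi-integrable on }(0,T).
\end{equation}
The structural assumptions are those of \cite{MRS12}. They are understood
along arbitrary subsequences.
\begin{itemize}
\item[(C1)] For some constants $\mathsf a<\sfL$ and $\mathsf b\ge0$,
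 \[
  \tilde\cE_h(t,x):=\cE_h(t,x)+\mathsf a\,\sfd_h(x,\bar u_h)+\mathsf b\ge0
  \quad\text{on }\QQ .
 \]
 We say that a sequence $(t_h,x_h)$ has \emph{bounded energy} if
 $\sup_h\tilde\cE_h(t_h,x_h)<\infty$.
\item[(C2)] Every sequence with bounded energy has a convergent
 subsequence.
\item[(C3)] If $(t_h,x_h)\to(t,x)$ and $(t_h',x_h')\to(t',x')$ have
 bounded energy, then $\sfd(x,x')\le\liminf_h\sfd_h(x_h,x_h')$.
\end{itemize}
By (C3), a sequence with bounded energy has at most one limit.

Define
\[
 \ell_h(t):=t+\int_0^t\big(\psi_h(v_h)+\psi_h^*(\sF_h)+[p_h]_-\big)\dd r,
 \qquad R_h(t):=t+\int_0^t[p_h]_+\dd r .
\]
Both are finite, and \eqref{eq:EDh} reads
\begin{equation}\label{eq:clock}
 \cE_h(t,u_h(t))+\ell_h(t)\le\cE_h(0,\bar u_h)+R_h(t).
\end{equation}
The reparametrized graphs are
\[
 q_h=(\tau_h,\theta_h),\qquad
 \tau_h(s):=\ell_h^{-1}\big(s\wedge\ell_h(T)\big),\qquad
 \theta_h:=u_h\circ\tau_h\qquad(s\ge0).
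\]
Fenchel's inequality gives, for $t\le t'$ and $\lambda\in[0,\sfL)$,
\begin{equation}\label{eq:fenchel}
 \lambda\,\sfd_h(u_h(t),u_h(t'))
 \le\int_t^{t'}\psi_h(v_h)\dd r+\psi_h^*(\lambda)(t'-t).
\end{equation}
In the new parameter this yields
\begin{equation}\label{eq:lip}
 \lambda\,\sfd_h(\theta_h(s),\theta_h(s'))
 \le|s-s'|+\psi_h^*(\lambda)\,|\tau_h(s)-\tau_h(s')| .
\end{equation}

\begin{theorem}[The limit curve]\label{thm:curve}
Assume {\rm(C1--3)}, \eqref{eq:EDh} and \eqref{eq:data}. For large $h$,
the quantities $\ell_h(T)$, $|\cE_h(t,u_h(t))|$ and
$\tilde\cE_h(t,u_h(t))$ are bounded by a constant $C$ independent of $h$
and $t$. Every subsequence has a further subsequence along which the
following hold.
\begin{enumerate}[\upshape(a)]
\item $\ell_h\to\ell$ and $R_h\to R$ pointwise on $[0,T]$, and $R$ is
 absolutely continuous.
\item $\limsup_h\sF_h(t)\le\sfL$ for a.e.\ $t$.
\item There is a Lipschitz time-ordered curve
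 $q=(\tau,\theta):[0,S]\to\QQ$, with $S:=\ell(T)$, such that
 $q_h(s_h)\to q(s)$ whenever $s_h\to s\in[0,S]$. In particular,
 $\tau(\ell(t))=t$ and $u_h(t)\to\theta(\ell(t))$ for every $t$.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix $\lambda\in(0,\sfL)$ with $\lambda>\mathsf a$. By \eqref{eq:conj},
$\psi_h^*(\lambda)\le\kappa$ for some constant $\kappa$ and all large
$h$. From \eqref{eq:fenchel}, (C1) and \eqref{eq:clock},
\begin{align*}
 (\lambda-\mathsf a)\,\sfd_h(\bar u_h,u_h(t))
 &\le\ell_h(t)+\kappa T+\cE_h(t,u_h(t))+\mathsf b\\
 &\le\cE_h(0,\bar u_h)+R_h(T)+\kappa T+\mathsf b ,
\end{align*}
which is bounded by \eqref{eq:data}. Now (C1) bounds the energies from
below, and \eqref{eq:clock} gives the remaining bounds.

\underline{Proof of (a).} Apply Helly's theorem. The $R_h$ have a common
modulus of absolute continuity by \eqref{eq:data}, and $R$ inherits it.

\underline{Proof of (b).} For every $v>0$ we have
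$\sF_h\le\psi_h(v)/v+\psi_h^*(\sF_h)/v$. Since $\psi(v)\le\sfL v$, it
follows that $\limsup_h\int_0^T[\sF_h-\sfL]_+\dd r\le C/v$. Thus
$[\sF_h-\sfL]_+\to0$ in $L^1$, and a.e.\ along a subsequence.

\underline{Proof of (c).} The $\tau_h$ are $1$-Lipschitz. By
\eqref{eq:lip}, the $q_h$ are $K$-Lipschitz for the distances induced by
$\sfd_h$, with $K$ independent of $h$. By (C2) and a diagonal argument we
may assume that $q_h(r)$ converges to some $z_r$ for every rational
$r\ge0$.

Let $s_h\to s$. By (C2), every subsequence of $q_h(s_h)$ has a further
subsequence with a limit $z$. By (C3), $z$ lies within distance $K|s-r|$
of $z_r$ for every rational $r\ge0$. At most one point has this
property, and we call it $q(s)$. Hence $q_h(s_h)\to q(s)$. The curve $q$
is $K$-Lipschitz by (C3), and $\tau=\lim_h\tau_h$ is nondecreasing. For
the last assertion take $s_h=\ell_h(t)$.
\end{proof}

To identify the limit we need one more assumption.
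\begin{itemize}
\item[(C4)] Let $x_h\to x$. If $(t,x_h)$ has bounded energy for a fixed
 $t$, then
 \begin{equation}\label{eq:C4E}\tag{C4$_E$}
  \cE(t,x)\le\liminf_h\cE_h(t,x_h),
 \end{equation}
 and whenever $f_h\ge\cF_h(t,x_h)$ and $f_h\to f<\infty$,
 \begin{equation}\label{eq:C4FP}\tag{C4$_{FP}$}
  \cF(t,x)\le f,\qquad\limsup_h\cP_h(t,x_h,f_h)\le\cP(t,x,f).
 \end{equation}
 If $t_h\to t$ and $(t_h,x_h)$ has bounded energy, then
 \begin{equation}\label{eq:C4F}\tag{C4$_F$}
  \cF(t,x)\le\liminf_h\cF_h(t_h,x_h).
 \end{equation}
\end{itemize}

\begin{theorem}[{Stability and convergence, \cite[Theorem~4.2]{MRS12}}]
\label{thm:main}
Assume {\rm(C1--4)} and \eqref{eq:EDh}. Suppose that the $[p_h]_+$ are
equi-integrable, that $u_h(t)\to u(t)$ for every $t\in[0,T]$, and that
\[
 \bar u_h\to\bar u,\qquad\cE_h(0,\bar u_h)\to\cE(0,\bar u)<\infty .
\]
\begin{enumerate}[\upshape(i)]
\item The curve $u$ is BV, and $\cF(t,u(t))\le\sfL$ for every
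 $t\in[0,T]\setminus\rmJ_u$.
\item If
 \begin{equation}\label{eq:power}
  \int_0^T\cP(t,u(t),\sfL)\dd t<\infty,
 \end{equation}
 then $(u,\sF)$ satisfies the BV energy-dissipation inequality for some
 Borel map $\sF$.
\item If $(\XX,\sfd,\cE,\cF,\cP)$ is an upper gradient system, then
 \eqref{eq:power} holds, $u$ is a BV solution, and
 $\cE_h(t,u_h(t))\to\cE(t,u(t))$ for every $t\in[0,T]$.
\end{enumerate}
\end{theorem}

We have made explicit two conventions that are used in the proof in
\cite{MRS12}: the initial energy is finite, and the energy bound in
\eqref{eq:C4F} is taken at the times $t_h$.

\begin{proof}
We work along a subsequence given by Theorem~\ref{thm:curve}. All points
on the graphs of the $u_h$ have uniformly bounded energy, so (C3) and
(C4) apply to them. By uniqueness of limits, $u=\theta\circ\ell$ and
$u(0)=\bar u$. Thus $u$ is BV, and \eqref{eq:fibres}--\eqref{eq:change}
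are available. Let
\[
 \Lambda(t):=\int_{\Pi\cap[0,\ell(t)]}\frf(q)\,|\dot\theta|\dd s
\]
be the total length of the transitions of $\theta$ up to $\ell(t)$.

\smallskip
\underline{Step 1: local stability and the jumps.}
For $s\in[0,S]$ let
\[
 \Phi(s):=\sup_{\delta>0}\ \liminf_h\
 \inf\big\{\sF_h(\tau_h(s')):|s'-s|<\delta\big\}.
\]
This function is lower semicontinuous. Along some subsequence there are
points $s_h\to s$ with $\limsup_h\sF_h(\tau_h(s_h))\le\Phi(s)$. Hence
Theorem~\ref{thm:curve}(c) and \eqref{eq:C4F} give
\[
 \cF(q(s))\le\Phi(s)\quad\text{for every }s\in[0,S].
\]
Since $\ell_h(r)\to\ell(r)$, we also have
$\Phi(\ell(r))\le\liminf_h\sF_h(r)\le\sfL$ for a.e.\ $r$. Given
$t\notin\rmJ_u$, let such times $r$ tend to $t$ from one side. Then
$\ell(r)$ tends to a point $s\in\{\ell(t_-),\ell(t_+)\}$. We have
$\Phi(s)\le\sfL$ by semicontinuity and $q(s)=(t,u(t))$ by
\eqref{eq:fibres}. This proves (i).

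Next let $0<c<\Phi(s)$. There is $\delta>0$ such that, for large $h$,
$\sF_h>c$ on the image of the $\delta$-neighbourhood of $s$ under
$\tau_h$. Almost everywhere on this time interval,
\[
 c\,v_h\le\psi_h(v_h)+\psi_h^*(\sF_h)\le\dot\ell_h .
\]
Integrating and using (C3), we get
$c\,\sfd(\theta(s),\theta(s'))\le|s-s'|$ for $|s-s'|<\delta$. Hence
$\cF(q)|\dot\theta|\le\Phi\,|\dot\theta|\le1$ a.e.

If $s,s'$ lie in the same transition interval, the last term of
\eqref{eq:lip} tends to $0$. Letting $h\to\infty$ and then
$\lambda\uparrow\sfL$ gives $\sfL|\dot\theta|\le1$ a.e.\ on $\Pi$.
Altogether, $\frf(q)|\dot\theta|\le1$ a.e.\ on $\Pi$. On each transition
interval, $\theta$ is a competitor for the corresponding cost $\Delta_t$.
By \eqref{eq:Pi} we conclude that
\begin{equation}\label{eq:jumps}
 \Jmp(u;[0,t])\le\Lambda(t)\le\rmJ\ell(t).
\end{equation}

\smallskip
\underline{Step 2: the choice of $\sF$.}
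The function $\bar p(t):=\cP(t,u(t),\sfL)$ is measurable by
Lemma~\ref{le:change}. For a.e.\ $t$ we have $\sF_h(t)\vee\sfL\to\sfL$.
So \eqref{eq:C4FP} and the monotonicity of $\cP_h$ give
$\limsup_hp_h(t)\le\bar p(t)$. Since $\int_0^T[p_h]_-\dd r\le C$, Fatou's
lemma shows that
\begin{equation}\label{eq:negative}
 [\bar p]_-\in L^1(0,T).
\end{equation}

For the rest of this step and in Step 3 we assume \eqref{eq:power}, so
that $\bar p$ is integrable. Put
\[
 g_h:=\psi_h^*(\sF_h)-p_h,\qquad\bar g:=\liminf_hg_h .
\]
We have $\bar g\ge-\bar p$ a.e.\ and $\int_0^T[g_h]_+\dd r\le C$, so
$\bar g$ is integrable by Fatou's lemma. For a.e.\ $t$ define the
measurable function
\[
 \sF(t):=\lim_{k\to\infty}\
 \inf\big\{\sF_h(t):h\ge k,\ g_h(t)\le\bar g(t)+1/k\big\}.
\]
The sets in braces are nonempty and decrease with $k$. So along a
subsequence depending on $t$ we have $\sF_h(t)\to\sF(t)$ and
$g_h(t)\to\bar g(t)$. Theorem~\ref{thm:curve}(b), \eqref{eq:C4FP} and
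\eqref{eq:conj} now give, for a.e.\ $t$,
\begin{gather}
 \cF(t,u(t))\le\sF(t)\le\sfL,\label{eq:admissible}\\
 -\bar p(t)\le g(t):=\psi^*(\sF(t))-\cP(t,u(t),\sF(t))\le\bar g(t).
 \label{eq:g}
\end{gather}
Redefine $\sF$ to be $\sfL$ on a suitable Borel null set, and then to be
$+\infty$ on $\rmJ_u$. This makes $\sF$ Borel and, by (i), makes
\eqref{eq:admissible} true for every $t\notin\rmJ_u$. By \eqref{eq:g},
$g$ is integrable. Since $0\le\psi^*(\sF)\le g+\bar p$, so are
$\psi^*(\sF)$ and $\cP(\cdot,u,\sF)$. Thus $\sF$ is admissible in
Definition~\ref{def:BV}.

\smallskip
\underline{Step 3: the energy-dissipation inequality.}
Consider the function
\[
 B(t):=\ell(t)-R(t)-\int_0^tg\dd r .
\]
It vanishes at $0$ and differs from $\ell$ by an absolutely continuous
function, so $\rmJ B=\rmJ\ell$. Add $\int_t^{t'}g_h\dd r$ to both sides
of \eqref{eq:fenchel}. Since $\psi_h(v_h)+g_h$ is the derivative of
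$\ell_h-R_h$, we get
\[
 \lambda\,\sfd_h(u_h(t),u_h(t'))+\int_t^{t'}g_h\dd r
 \le(\ell_h-R_h)\Big|_t^{t'}+\psi_h^*(\lambda)(t'-t).
\]
As $[g_h]_-\le[p_h]_+$, we may pass to the limit by \eqref{eq:fatou},
\eqref{eq:g}, (C3) and \eqref{eq:conj}:
\[
 \lambda\,\sfd(u(t),u(t'))\le B(t')-B(t)+\psi^*(\lambda)(t'-t)
 \qquad(t\le t',\ 0\le\lambda<\sfL).
\]
Summing over partitions shows that
$t\mapsto B(t)+\psi^*(\lambda)t-\lambda V_u(t)$ is nondecreasing.
Therefore $\dot B\ge\lambda|\dot u|-\psi^*(\lambda)$ a.e., and
$\rmC B\ge\lambda|\rmC u|$. Taking the supremum over rational $\lambda$
and using \eqref{eq:dual} and \eqref{eq:jumps}, we have bounded all three
parts of $B$:
\[
 \dot B\ge\psi(|\dot u|),\qquad\rmC B\ge\sfL|\rmC u|,\qquad
 \rmJ B\ge\Lambda .
\]
By \eqref{eq:lebesgue} it follows that $\ell-R\ge D+\Lambda$, where
\[
 D(t):=\int_0^t\big(\psi(|\dot u|)+\psi^*(\sF)-\cP(r,u,\sF)\big)\dd r
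 +\sfL|\rmC u|([0,t]).
\]
Now \eqref{eq:C4E} and \eqref{eq:clock} give, for every $t$,
\begin{equation}\label{eq:upper}
\begin{aligned}
 \cE(t,u(t))&\le\liminf_h\cE_h(t,u_h(t))\le\limsup_h\cE_h(t,u_h(t))\\
 &\le\cE(0,\bar u)-D(t)-\Lambda(t).
\end{aligned}
\end{equation}
Together with the first inequality in \eqref{eq:jumps}, this proves (ii).

\smallskip
\underline{Step 4: the opposite inequality.}
Suppose that the limit is an upper gradient system. Let $\sF$ be any
Borel map that satisfies \eqref{eq:admissible} outside $\rmJ_u$ and for
which $[\cP(\cdot,u,\sF)]_-$ is integrable. Put
\[
 \hat\sF:=\sF\circ\tau\ \text{ outside }\Pi,\qquad
 \hat\sF:=\frf\circ q\ \text{ on }\Pi .
\]
Then $\hat\sF\ge\cF\circ q$ by \eqref{eq:offPi}. Inequality \eqref{eq:ug}
along $q$ on $[0,\ell(t)]$ and Lemma~\ref{le:change} give
\begin{equation}\label{eq:chain}
 \cE(0,\bar u)+\int_0^t\cP(r,u,\sF)\dd r
 \le\cE(t,u(t))+\int_{[0,t]}\sF\dd|u'|+\Lambda(t).
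\end{equation}

First take $\sF\equiv\sfL$, which is allowed by (i) and
\eqref{eq:negative}. The right-hand side is finite by \eqref{eq:C4E} and
\eqref{eq:jumps}, so \eqref{eq:power} holds and Steps 2 and 3 apply.

Then take the map $\sF$ of Step 2. By Fenchel's inequality,
\[
 \sF\,|u'|\le\big(\psi(|\dot u|)+\psi^*(\sF)\big)\Leb+\sfL|\rmC u| ,
\]
so \eqref{eq:chain} gives
$\cE(0,\bar u)\le\cE(t,u(t))+D(t)+\Lambda(t)$. Comparing with
\eqref{eq:upper}, we obtain for every $t$
\begin{equation}\label{eq:balance}
 \lim_h\cE_h(t,u_h(t))=\cE(t,u(t))=\cE(0,\bar u)-D(t)-\Lambda(t).
\end{equation}
We could have started from any subsequence, so the energies converge to
$\cE(t,u(t))$ along the original sequence.

\smallskip
\underline{Step 5: the transitions are optimal.}
Let $I$ be a transition interval, with $\tau\equiv t$ on $I$. Let
$\gamma$ be any a.c.\ curve with the same endpoints as $\theta|_I$,
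affinely reparametrized on $I$. On $I$, replace $\theta$ by $\gamma$ and
$\hat\sF$ by $\frf(t,\gamma)$. The new curve in $\QQ$ is still a.c.\ and
time-ordered. It has the same endpoints and, since $\dot\tau=0$ a.e.\ on
$I$, the same power integral. Step 4 for this curve on $[0,S]$ gives
\[
 \cE(0,\bar u)\le\cE(T,u(T))+D(T)+\Lambda(T)
 -\Len_t[\theta|_I]+\Len_t[\gamma].
\]
By \eqref{eq:balance}, this says that
$\Len_t[\theta|_I]\le\Len_t[\gamma]$. So $\theta|_I$ attains the cost
$\Delta_t$ between its endpoints. Summing over the transition intervals,
we find $\Lambda(t)=\Jmp(u;[0,t])$ for every $t$. Subtracting
\eqref{eq:balance} at $t_1$ from \eqref{eq:balance} at $t_2$ now gives
equality in \eqref{eq:ED}. This proves (iii).
\end{proof}

\subsection*{Two by-products}
Theorem~\ref{thm:curve}(c) does not assume that the $u_h$ converge, so
the pointwise convergence required in Theorem~\ref{thm:main} always holds
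along a subsequence. In an upper gradient system, Step 5 also shows that
the infima defining the jump costs of $u$ are attained, by arcs of the
single curve $\theta$.

\end{document}
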